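# Complete Intersection Type Distributors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olimpieri's intersection type distributors interpret a λ-term by its typing derivations. The interpretation is invariant under β-conversion and is non-empty exactly on solvable terms. We determine how much it remembers: for each of the four symmetric resource monads, two terms have isomorphic denotations if and only if they have the same Böhm tree. We then allow equations between the components of an intersection, replacing finite products by finite limits. In this setting we construct a model in which two terms have isomorphic denotations if and only if they are β-convertible. Finally, we show that some consistent λ-theory has no model in either setting.

## I. Introduction

*1) Types as Invariants:* Intersection types [1] assign to a λ-term a set of typings that does not change under β-conversion. This set detects solvability, and often much more. It is natural to ask which terms such an invariant can tell apart.

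*2) From Typings to Derivations:* Olimpieri [2] replaced the set of typings by a distributor $\llbracket M\rrbracket$ whose elements are classes of derivations. His construction depends on a *resource monad*, which may be linear, affine, relevant or cartesian. He proved that $M=_\beta N$ implies $\llbracket M\rrbracket\cong\llbracket N\rrbracket$, and that $\llbracket M\rrbracket\ne\emptyset$ exactly when $M$ is solvable.

*3) Completeness:* The finest possible invariant would determine the β-class of $M$. Whether a Scott-continuous reflexive model can do this is Honsell's long-standing problem [3]. Its two-dimensional counterpart replaces domains by categories of set-valued functors, and continuous maps by functors that preserve filtered colimits.

*4) Our Contribution:*

(i) For each of the four monads and every non-empty category of atoms, the model of [2] satisfies an approximation theorem. Moreover, $\llbracket M\rrbracket\cong\llbracket N\rrbracket$ holds exactly when $M$ and $N$ have the same Böhm tree (Theorem III.4). No condition is imposed on the isomorphism.

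(ii) Going further requires a different model. We use a fifth resource discipline, finite limits, and construct a reflexive object for which
$$M=_\beta N\iff \llbracket M\rrbracket\cong\llbracket N\rrbracket\iff\text{there is a 2-cell }\llbracket M\rrbracket\Rightarrow\llbracket N\rrbracket$$
(Theorem IV.8). This is our main result, and it answers the two-dimensional question positively.

(iii) One cannot replace β-conversion by an arbitrary λ-theory (Proposition V.1).

The idea behind (ii) is to record a term in the *equations* satisfied by one derivation. To preserve such records, a function must meet infinitely many conditions. We make these conditions express naturality with respect to a finitely generated category, so that finitely many of them suffice.

*5) Discussion of Related Work:*

(i) The closest result is due to Kerinec, Manzonetto and Olimpieri [4]. For the linear monad they prove an approximation theorem for categorified graph models. They obtain Böhm tree equality for isomorphisms compatible with the normalization of derivations. An extensional model of this kind is studied in [5]. All these models identify the unsolvable terms.

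(ii) Böhm tree equality is known to be the theory of proof-irrelevant Engeler-style models; see [6]. Our approximation proof adapts the labelled reduction of Hyland and Wadsworth [7, §14.1].

(iii) No graph model has theory λβ [8], and no reflexive Scott domain has theory λβη [9]. Di Gianantonio, Honsell and Plotkin [10] obtain λβη by weakening continuity to $\omega_1$-continuity. We follow their plan of placing syntax at the bottom of a tower of function spaces, but we keep ordinary continuity. The relation we build along the tower is of a standard kind [11].

(iv) The bicategory used for our main result is, up to variance, that of Cattani and Winskel [12]. Every λ-theory also has a model inside a presheaf category built from its syntax [13], but there the function space consists of definable maps. Ours contains all finitary endofunctors.

*6) Outline:* Section II fixes the background. Section III treats the models of [2], and Section IV constructs the complete model. Section V gives examples.

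*7) Notations:* We write $C^o$ for the opposite of $C$, and $\mathsf y^c=C(c,-)$. The set of β-classes of possibly open terms is $\Lambda_\beta$, and we often identify a term with its class. A functor is *finitary* if it preserves filtered colimits.

## II. Categorical Background

### A. Intersection Type Distributors

The objects of $SC$ are lists of objects of $C$. A morphism $\langle a_1,\dots,a_n\rangle\to\langle b_1,\dots,b_m\rangle$ is a function $\alpha:[m]\to[n]$ together with morphisms $a_{\alpha(i)}\to b_i$. The function $\alpha$ is bijective, injective, surjective or arbitrary according as $S$ is linear, affine, relevant or cartesian.

For a small category $A$, put $D_0=A$, $D_{n+1}=(SD_n^o\times D_n)\sqcup A$ and $D=\bigcup_n D_n$. Non-atomic types are written $\vec b\Rightarrow c$. A term in $m$ variables denotes a functor $(SD^m)^o\times D\to\mathrm{Set}$.

Abstraction is empty at atoms, and $(\lambda X)(\Delta,\vec b\Rightarrow c)=X((\Delta,\vec b),c)$. Application is
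$$(X\cdot Y)(-,c)=\int^{\vec b\in SD}X(-,\vec b\Rightarrow c)\,\hat\otimes\,Y^{\vec b},\qquad Y^{\vec b}=\hat{\textstyle\bigotimes}_i\,Y(-,b_i),$$
where $\hat\otimes$ is Day convolution over contexts. Both operations are finitary.

**Theorem II.1** ([2]).
1. Substitution is interpreted by composition, and $(\lambda X)\cdot Y$ is naturally isomorphic to the substitution of $Y$ in $X$. Hence $M=_\beta N$ implies $\llbracket M\rrbracket\cong\llbracket N\rrbracket$.
2. $\llbracket M\rrbracket(\Delta,a)$ is the set of classes of derivations of $\Delta\vdash M:a$ in the type system $E^S_A$.
3. For $A\neq\emptyset$, we have $\llbracket M\rrbracket\neq\emptyset$ if and only if $M$ is solvable.

The four systems have the same types. A linear derivation is valid for every $S$, and a derivation for any $S$ is valid in the cartesian system. In the cartesian system, $\Delta\vdash yQ_1\cdots Q_k:e$ holds exactly when some $b\in\Delta(y)$ has a morphism
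$$b\to(\vec c_1\Rightarrow\dots\Rightarrow\vec c_k\Rightarrow e)$$
such that $\Delta\vdash Q_i:c$ for all $i$ and all $c\in\vec c_i$.

### B. Intersections with Equations

An object of $\mathrm{Fin}(C)$ is a finite presentation of a functor $C\to\mathrm{Set}$. It consists of generators $\xi_i$ of sorts $c_i\in C$ and finitely many equations $f\xi_i=g\xi_j$. We identify it with the functor it presents, and morphisms are natural transformations. If $C$ is a full subcategory of $C'$, then $\mathrm{Fin}(C)$ is a full subcategory of $\mathrm{Fin}(C')$.

The category $\mathrm{Fin}(C)^o$ is the free finite-limit completion of $C$. The presentations without equations form the cartesian $SC$. Since $[C,\mathrm{Set}]$ is locally finitely presentable, restriction gives an equivalence [14]
$$\{\text{finitary functors }[C,\mathrm{Set}]\to[C',\mathrm{Set}]\}\ \simeq\ [\mathrm{Fin}(C)\times C',\mathrm{Set}].\tag{1}$$
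Small categories, finitary functors and natural transformations therefore form a cartesian closed 2-category $\mathbf{FinDist}$. Its products are $C\sqcup C'$ and its exponentials are $\mathrm{Fin}(C)\times C'$.

## III. Böhm Trees

Fix one of the four monads and a non-empty $A$. Set $D_n=\emptyset$ for $n<0$, and define
$$\pi_nX(\Delta,a)=\int^{b\in D_n}X(\Delta,b)\times D(b,a).$$
The $\pi_n$ form a chain whose colimit is the identity. They commute with substitution, and the counits give $\pi_m\pi_n\cong\pi_{\min(m,n)}$.

**Lemma III.1.** We have $(\pi_nX)\cdot Y\cong\pi_{n-1}(X\cdot\pi_{n-1}Y)$, naturally in $X$, $Y$ and $n$.

*Proof.* There are no morphisms between atoms and arrow types. By the Yoneda lemma, the left side at $c$ is therefore
$$\int^{\vec b'\in SD_{n-1},\ c'\in D_{n-1}}\big(X(-,\vec b'\Rightarrow c')\,\hat\otimes\,Y^{\vec b'}\big)\times D(c',c).$$
The morphisms $\vec b'\to\vec b$ with $\alpha=1$ form a reflective, hence final, subcategory of $SD_{n-1}\downarrow\vec b$. It follows that
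$$(\pi_{n-1}Y)^{\vec b}\cong\int^{\vec b'\in SD_{n-1}}Y^{\vec b'}\times SD(\vec b',\vec b).$$
Substituting this in the right side and applying the Yoneda lemma gives the same coend. The comparison maps are canonical, so they commute with the inclusions $D_{n-1}\subseteq D_n$. ∎

Let $M_{(k)}$ be the Böhm tree of $M$ cut at depth $k$, and put $\llbracket\bot\rrbracket=\emptyset$. The maps out of $\emptyset$ make the $\llbracket M_{(k)}\rrbracket$ into a chain, which depends only on the Böhm tree.

**Theorem III.2.** $\llbracket M\rrbracket\cong\operatorname{colim}_k\llbracket M_{(k)}\rrbracket$.

*Proof.* Allow labels $P^d$ with $d\in\mathbb N$ on subterms, and require every abstraction to be labelled. Define a chain $(\llbracket P\rrbracket^n)_n$ by interpreting the label $d$ as $\pi_{n-d}$. Its colimit is the denotation of $P$ with labels erased. Merge consecutive labels by taking their maximum, and reduce by
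$$(\lambda x.P)^d\,Q\to(P[Q^{d+1}/x])^{d+1}.$$
By Lemma III.1 and Theorem II.1(1), each step induces an isomorphism of chains.

Call the step *live at $n$* if $d<n$. Replacing each label $d$ by $\max(n-d,0)$ turns live steps into Hyland–Wadsworth labelled reductions, which are strongly normalizing [7, §14.1]. For fixed $n$, live steps and passage to proper subterms thus generate a well-founded order.

Define labelled approximants as follows. Put $P_{(0)}=\bot$, and $P_{(k)}=\bot$ if $P$ is unsolvable. If head reduction takes $P$ to a head normal form $H[P_1,\dots,P_m]$ with arguments $P_i$, put $P_{(k+1)}=H[(P_1)_{(k)},\dots,(P_m)_{(k)}]$. The isomorphisms of head reduction recursively give a cocone $\llbracket P_{(k)}\rrbracket^n\to\llbracket P\rrbracket^n$, natural in $n$.

We show by well-founded induction that this cocone is a colimit for each $n$.

- Suppose some head step is not live. Its redex has empty denotation by Lemma III.1, so $\llbracket P\rrbracket^n=\emptyset$. Everything that maps into $\llbracket P\rrbracket^n$ is then empty too.
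- Otherwise head reduction terminates. The induction hypothesis applies to each $P_i$, and $H$ acts by a finitary functor.

Now label the abstractions of $M$ by $0$, take the colimit over $n$, and interchange the two colimits. ∎

**Lemma III.3.** If $M$ and $N$ have different Böhm trees, some typing holds for one of them and fails for the other.

*Proof.* Follow a shortest path to a difference. Let its nodes be $M_0,\dots,M_m$ in one tree and $N_0,\dots,N_m$ in the other, with all bound variables along the path distinct. For $j<m$, both nodes have binders $\vec x_j$, head variable $y_j$ and $k_j$ arguments, and the path enters argument $i_j$.

By symmetry, we may assume that $M_m$ is solvable, with data $\vec x_m,y_m,k_m$, and that $N_m$ is unsolvable or has at least as many binders. In the solvable case, let $y'$ and $k'$ be the head variable and number of arguments of $N_m$.

The *arity* of a type is the number of arrows along its right spine. Morphisms preserve arity. Fix an atom $o$, and let $e_j=\langle\rangle\Rightarrow\dots\Rightarrow\langle\rangle\Rightarrow o$ have arity $l_j$. Take $l_m=0$. Choose the other $l_j$ so that the numbers $k_j+l_j$, for $j<m$, are distinct and exceed $k_m$ and $k'$.

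Define types by downward induction on $j$:

- $b_j$ takes $k_j$ lists and returns $e_j$. The lists are empty, except that list $i_j$ is $\langle a_{j+1}\rangle$ when $j<m$.
- $a_j$ takes the lists $\Gamma(x)$ for $x\in\vec x_j$ and returns $e_j$. Here $\Gamma(x)$ lists the $b_i$ with $y_i=x$.

The induction is legitimate because $y_i\in\vec x_j$ implies $i\ge j$. Typing each $y_j$ by $b_j$ gives a linear derivation of $\Gamma\vdash M:a_0$, with $\Gamma$ restricted to the variables in scope.

Suppose that $\Gamma\vdash N_j:a_j$ in the cartesian system, with $j<m$. The head variable is used at a type of arity $k_j+l_j$, which can only be $b_j$. Inversion and subtyping then give $\Gamma\vdash N_{j+1}:a_{j+1}$.

Hence $\Gamma\vdash N:a_0$ would imply $\Gamma\vdash N_m:a_m$. Then $N_m$ is solvable, and the arity of $a_m$ forces it to have exactly as many binders as $M_m$. Its head variable has a type of arity $k'$, which can only be $b_m$. So $y'=y_m$ and $k'=k_m$, contradicting the choice of the path. ∎

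**Theorem III.4.** The following are equivalent.
1. $\llbracket M\rrbracket\cong\llbracket N\rrbracket$.
2. $M$ and $N$ have the same typings in $E^S_A$.
3. $M$ and $N$ have the same Böhm tree.

*Proof.* (1)⇒(2) is Theorem II.1(2), (2)⇒(3) is Lemma III.3, and (3)⇒(1) is Theorem III.2. ∎

## IV. A Complete Model for Pure λ-Calculus

### A. Indices

Let $L$ consist of the term variables and the symbols $\mathsf K,\mathsf S,\mathsf B,\mathsf T,\bot$. Let $I$ be the free magma on $L\cup\{\top\}$ modulo the single equation $\top\top=\top$. We call its elements *indices*, and associate products to the left. Every index is either in $L$ or of the form $pq$ for a unique pair $(p,q)$, and never both.

The *meaning* $[p]\subseteq\Lambda_\beta$ of an index is defined by
$$[\top]=\emptyset,\qquad[\bot]=\Lambda_\beta,\qquad[x]=\{x\},\qquad[pq]=\{PQ\mid P\in[p],\ Q\in[q]\}.$$
The meanings of $\mathsf K,\mathsf S,\mathsf B,\mathsf T$ are the singletons of $\lambda xy.x$, $\lambda xyz.xz(yz)$, $\lambda xyz.x(yz)$ and $\lambda xy.yx$.

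Let $\mathcal M$ be the monoid of functions $I\to I$ that fix $\top$ and $\bot$. For $g,h\in\mathcal M$, let $g\otimes h$ fix $L$ and send $pq$ to $g(p)h(q)$. Then $\otimes:\mathcal M\times\mathcal M\to\mathcal M$ is a monoid homomorphism. Iterated tensors also associate to the left.

Call $g$ *sound* if $[p]\subseteq[g(p)]$ for all $p$. Sound maps are closed under $\circ$ and $\otimes$.

Let $c_p\in\mathcal M$ send every index other than $\top,\bot$ to $p$. We have
$$g\circ c_p=c_{g(p)},\qquad(c_p\otimes c_q)\circ c_{\mathsf{KK}}=c_{pq}.\tag{2}$$

Call an index *$k$-long* if it has the form $up_1\cdots p_k$. Then
$$(g_0\otimes\dots\otimes g_k)(up_1\cdots p_k)=g_0(u)\,g_1(p_1)\cdots g_k(p_k).\tag{3}$$
An index that is not $k$-long is an element of $L$ followed by fewer than $k$ arguments. Its image under $g_0\otimes\dots\otimes g_k$ has the same form, so it is not $k$-long either.

For $\mathsf C\in\{\mathsf K,\mathsf S\}$, write $\mathsf C=\lambda x_1\dots x_n.\tau(x_1,\dots,x_n)$, so that $\tau$ is $x_1$ or $x_1x_3(x_2x_3)$. Define
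$$\rho_{\mathsf C}(up_1\cdots p_n)=\tau(p_1,\dots,p_n)\quad\text{for }u\in\{\mathsf C,\top\},$$
and let $\rho_{\mathsf C}$ send every other index to $\bot$. This map belongs to $\mathcal M$ and is sound.

**Lemma IV.1.** There are finitely generated submonoids $G\subseteq H$ of $\mathcal M$, both closed under $\otimes$, with the following properties. The monoid $G$ consists of sound maps and contains $\rho_{\mathsf K}$ and $\rho_{\mathsf S}$. The monoid $H$ contains every $c_p$.

*Proof.* We use a shifting trick familiar from Thompson's groups. Define $\delta\in\mathcal M$ by
$$\delta(\mathsf Kpv)=p,\qquad\delta(\mathsf Tqp)=pq,\qquad\delta(\mathsf Bpqv)=p(qv),$$
and as the identity elsewhere. Define $\varepsilon_1,\varepsilon_2\in\mathcal M$ on indices other than $\top,\bot$ by
$$\varepsilon_1(pq)=\mathsf Tqp,\qquad\varepsilon_2(p(qv))=\mathsf Bpqv,$$
with $\varepsilon_i(p)=\mathsf Kpp$ when the pattern does not apply. These three maps are sound. Checking each case gives, for all $g\in\mathcal M$,
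$$g\otimes1=\delta\circ(1\otimes g)\circ\varepsilon_1,\qquad 1\otimes(1\otimes g)=\delta\circ(1\otimes g)\circ\varepsilon_2.$$

Let $\Sigma\subseteq\mathcal M$ be finite and contain $\delta,\varepsilon_1,\varepsilon_2$. Consider the monoid generated by the maps $g$ and $1\otimes g$ for $g\in\Sigma$. By the second identity, it is closed under the homomorphism $1\otimes-$. By the first, it is then closed under $-\otimes1$, and hence under $\otimes$.

For $G$, take $\Sigma=\{\delta,\varepsilon_1,\varepsilon_2,\rho_{\mathsf K},\rho_{\mathsf S}\}$. For $H$, enumerate $I\setminus\{\top,\bot\}$ as $p_0,p_1,\dots$, and add to $\Sigma$ the maps $c_\top,c_\bot,c_{p_0}$ and the successor $\sigma:p_i\mapsto p_{i+1}$. Then $c_{p_i}=\sigma^i\circ c_{p_0}$. ∎

### B. Atomic Types

The category $\mathbb A$ has two objects $r$ and $w$, with
$$\mathbb A(r,r)=G,\qquad\mathbb A(r,w)=\mathbb A(w,w)=H,\qquad\mathbb A(w,r)=\emptyset.$$
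The morphism "first $g$, then $h$" is the function $g\circ h$. Accordingly we write the action of a functor $\mathbb A\to\mathrm{Set}$ on the right, so that $(\xi g)h=\xi(g\circ h)$. The category $\mathbb A$ is generated by the generators of $G$ and $H$ together with $1:r\to w$.

Put $r\otimes r=r$, and $a\otimes b=w$ in all other cases. This makes $\otimes$ a bifunctor on $\mathbb A$. Its Day convolution on $[\mathbb A,\mathrm{Set}]$ is
$$X\odot Y=\int^{a,b}X(a)\times Y(b)\times\mathbb A(a\otimes b,-).$$
Elements have the form $\langle\xi,\zeta\rangle h$, subject to $\langle\xi g,\zeta g'\rangle=\langle\xi,\zeta\rangle(g\otimes g')$. We do not need $\odot$ to be associative, and we bracket it to the left.

**Definition.** An element $\xi\in X(r)$ *passes* an index $p$ if $\xi c_p=\xi c_\top$ in $X(w)$. We put
$$\mathrm{obs}(X)=\bigcup\{[p]\mid\text{some }\xi\in X(r)\text{ passes }p\}\subseteq\Lambda_\beta.$$

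Any map $X\to Y$ gives $\mathrm{obs}(X)\subseteq\mathrm{obs}(Y)$. Moreover, $\mathrm{obs}$ takes filtered colimits to unions.

**Lemma IV.2.** $\mathrm{obs}(X\odot Y)=\{PQ\mid P\in\mathrm{obs}(X),\ Q\in\mathrm{obs}(Y)\}$.

*Proof.* Suppose that $\xi$ passes $p$ and $\zeta$ passes $q$. By (2),
$$\langle\xi,\zeta\rangle c_{pq}=\langle\xi c_p,\zeta c_q\rangle c_{\mathsf{KK}}=\langle\xi c_\top,\zeta c_\top\rangle c_{\mathsf{KK}}=\langle\xi,\zeta\rangle c_\top.$$
This proves one inclusion.

For the other, define $\chi:(X\odot Y)(w)\to(X(w)\times Y(w))\sqcup L$ by
$$\chi(\langle\xi,\zeta\rangle h)=\begin{cases}(\xi c_p,\zeta c_q)&\text{if }h(\mathsf K)=pq,\\ h(\mathsf K)&\text{if }h(\mathsf K)\in L.\end{cases}$$
It respects the coend relation, by (2) and because tensors fix $L$.

Every element of $(X\odot Y)(r)$ is $\langle\xi,\zeta\rangle g$ with $\xi\in X(r)$, $\zeta\in Y(r)$ and $g\in G$. If it passes $u$, then $\langle\xi,\zeta\rangle c_{g(u)}=\langle\xi,\zeta\rangle c_\top$. Applying $\chi$ shows that $g(u)=pq$, where $\xi$ passes $p$ and $\zeta$ passes $q$. Since $g$ is sound, $[u]\subseteq[pq]$. ∎

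For $\mathcal X\subseteq\Lambda_\beta$, define a functor $V_{\mathcal X}:\mathbb A\to\mathrm{Set}$ as follows.

- $V_{\mathcal X}(w)$ consists of the sets $\Phi\subseteq I$ with $\top\in\Phi$ and $\bot\notin\Phi$.
- $V_{\mathcal X}(r)$ consists of those $\Phi$ such that $[p]\subseteq\mathcal X$ for all $p\in\Phi$.
- The action is $\Phi g=g^{-1}(\Phi)$. By soundness, $G$ preserves $V_{\mathcal X}(r)$.

A set $\Phi$ passes $p$ exactly when $p\in\Phi$. Hence $\mathrm{obs}(V_{\mathcal X})\subseteq\mathcal X$. For a variable $z$, the element $\{z,\top\}$ shows that $\mathrm{obs}(V_{\{z\}})=\{z\}$. We write $\mathrm{Abs}\subseteq\Lambda_\beta$ for the set of classes of abstractions.

### C. The Category of Types

Put $\mathbb D_0=\mathbb A$. The category $\mathbb D_{n+1}$ contains $\mathbb A$ and $\mathrm{Fin}(\mathbb D_n)\times\mathbb D_n$ as disjoint full subcategories, and has no other objects. Objects of the second kind are written $Z\Rightarrow c$. There are no morphisms from arrow types to atoms, and
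$$\mathbb D_{n+1}(a,Z\Rightarrow c)=\int^{b\in\mathbb A}Z(b)\times\mathbb D_n(a\otimes b,c).$$
This set is contravariant in $a$ and covariant in $Z$ and $c$, which defines composition.

By induction, $\mathbb D_n$ is a full subcategory of $\mathbb D_{n+1}$. The union $\mathbb D$ comes with a full embedding $\iota:\mathrm{Fin}(\mathbb D)\times\mathbb D\to\mathbb D$.

Put $\mathcal C=[\mathbb D,\mathrm{Set}]$. We write $X|$ for the restriction of $X\in\mathcal C$ to $\mathbb A$, and $\mathrm{obs}(X)$ for $\mathrm{obs}(X|)$. We write $\widehat U$ for the left Kan extension of $U\in[\mathbb A,\mathrm{Set}]$ to $\mathbb D$, so that $\widehat U|\cong U$.

For $X\in\mathcal C$, let $X\cdot-$ be the finitary endofunctor of $\mathcal C$ that corresponds to $X\circ\iota$ under (1). Application is cocontinuous in $X$. On representables,
$$\mathsf y^{Z\Rightarrow c}\cdot Y\cong\mathrm{Nat}(Z,Y)\times\mathsf y^c,\qquad\mathsf y^a\cdot Y\cong\int^{b\in\mathbb A}Y(b)\times\mathsf y^{a\otimes b}.\tag{4}$$
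Indeed, both sides are finitary in $Y$, and they agree on $\mathrm{Fin}(\mathbb D)$ by definition. Consequently
$$\widehat U\cdot Y\cong\widehat{U\odot Y|}.\tag{5}$$
The counit $\widehat{X|}\to X$ now gives a natural map
$$X|\odot Y|\to(X\cdot Y)|.\tag{6}$$

Let $R$ be right Kan extension along $\iota$, applied to finitary endofunctors of $\mathcal C$ through (1). It is right adjoint to $X\mapsto X\cdot-$. Let $W\in\mathcal C$ be $V_{\mathrm{Abs}}$ on atoms and a singleton on arrow types. Define
$$\mathrm{lam}(F)=W\times R(F).$$

**Lemma IV.3.** The functor $\mathrm{lam}$ is finitary, and $\mathrm{lam}(F)\cdot Y\cong F(Y)$ naturally. There is a natural bijection
$$\mathrm{Nat}(\widehat U,\mathrm{lam}F)\cong\mathrm{Nat}(U,V_{\mathrm{Abs}})\times\mathrm{Nat}\big(Y\mapsto\widehat{U\odot Y|},\ F\big).$$

*Proof.* We have $R(F)(d)=\mathrm{Nat}(\mathsf y^d\cdot-,F)$. By (4) and the Yoneda lemma,
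$$R(F)(Z\Rightarrow c)\cong F(Z)(c),\qquad R(F)(a)\cong\int_{b\in\mathbb A}F(\mathsf y^b)(a\otimes b).\tag{7}$$
The first formula gives $\mathrm{lam}(F)\cdot Y\cong F(Y)$.

In the second formula, it suffices to impose naturality on the generators of $\mathbb A$. The end is therefore a finite limit, and it commutes with filtered colimits in $F$. So $R$ is finitary, and hence so is $\mathrm{lam}$. The bijection follows from the two adjunctions and (5). ∎

Thus $\mathbb D$ is a reflexive object of $\mathbf{FinDist}$. From now on, $\llbracket M\rrbracket:\mathcal C^m\to\mathcal C$ denotes the standard interpretation in this object:
$$\llbracket x_i\rrbracket(\vec Y)=Y_i,\qquad\llbracket PQ\rrbracket(\vec Y)=\llbracket P\rrbracket(\vec Y)\cdot\llbracket Q\rrbracket(\vec Y),\qquad\llbracket\lambda x.P\rrbracket(\vec Y)=\mathrm{lam}\big(\llbracket P\rrbracket(\vec Y,-)\big).$$
The usual substitution lemma and Lemma IV.3 show that convertible terms have naturally isomorphic interpretations.

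### D. Every Term Is Observed

**Lemma IV.4.** For $\mathsf C\in\{\mathsf K,\mathsf S\}$, we have $\mathsf C\in\mathrm{obs}(\llbracket\mathsf C\rrbracket)$.

*Proof.* Write $\mathsf C=\lambda x_1\dots x_n.\tau$ as above. Let $s\in[\mathbb A,\mathrm{Set}]$ be presented by one generator of sort $r$ and the equation saying that it passes $\mathsf C$. It suffices to construct a map $\widehat s\to\llbracket\mathsf C\rrbracket$.

By the Yoneda lemma, a map $s\odot X_1\odot\dots\odot X_k\to U$ is the same as a family of functions
$$\phi:X_1(a_1)\times\dots\times X_k(a_k)\to U(r\otimes a_1\otimes\dots\otimes a_k)$$
satisfying two conditions:

- (a) $\phi(\xi_1g_1,\dots,\xi_kg_k)=\phi(\vec\xi)(1\otimes g_1\otimes\dots\otimes g_k)$;
- (b) $\phi(\vec\xi)(c_{\mathsf C}\otimes1\otimes\dots\otimes1)=\phi(\vec\xi)(c_\top\otimes1\otimes\dots\otimes1)$.

*Partial applications.* For $0\le k<n$, take $U=V_{\mathrm{Abs}}$, and let $\phi$ be constant with value
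$$\Phi_k=\{up_1\cdots p_k\mid u\in\{\mathsf C,\top\},\ p_i\in I\}.$$
This set lies in $V_{\mathrm{Abs}}(r)$, since $\mathsf C$ applied to fewer than $n$ terms converts to an abstraction. Condition (a) follows from (3) and the remark after it. In (b), both sides are the set of $k$-long indices $up_1\cdots p_k$ with $u\ne\bot$. Call the resulting map $\mu_k$.

*Full application.* For $k=n$, let $U$ be $X_1$ if $\mathsf C=\mathsf K$, and $(X_1\odot X_3)\odot(X_2\odot X_3)$ if $\mathsf C=\mathsf S$. In these two cases put, respectively,
$$\phi(\xi_1,\xi_2)=\xi_1\rho_{\mathsf K},\qquad\phi(\xi_1,\xi_2,\xi_3)=\big\langle\langle\xi_1,\xi_3\rangle,\langle\xi_2,\xi_3\rangle\big\rangle\rho_{\mathsf S}.$$
These are well sorted, since $\rho_{\mathsf C}\in G$ and the target has sort $w$ whenever some $\xi_i$ does.

Let $\tau(\vec g)$ be $g_1$ or $(g_1\otimes g_3)\otimes(g_2\otimes g_3)$, respectively. Condition (a) follows from the identity
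$$\tau(\vec g)\circ\rho_{\mathsf C}=\rho_{\mathsf C}\circ(1\otimes g_1\otimes\dots\otimes g_n).$$
To check it, note that both sides send $up_1\cdots p_n$ to $\tau(g_1(p_1),\dots,g_n(p_n))$ when $u\in\{\mathsf C,\top\}$. Both send every other index to $\bot$.

Condition (b) holds because $\rho_{\mathsf C}\circ(c_v\otimes1\otimes\dots\otimes1)$ is the same map for $v=\mathsf C$ and $v=\top$. It sends $up_1\cdots p_n$ to $\tau(\vec p)$ when $u\ne\bot$, and every other index to $\bot$. Call the resulting map $\nu$. Both $\mu_k$ and $\nu$ are natural in the $X_i$.

*Abstraction.* For $Y_1,\dots,Y_k\in\mathcal C$, put $U_k=s\odot Y_1|\odot\dots\odot Y_k|$. By downward induction on $k$, we construct maps
$$\theta_k:\widehat{U_k}\to\llbracket\lambda x_{k+1}\dots x_n.\tau\rrbracket(Y_1,\dots,Y_k),$$
natural in the $Y_i$. The map $\theta_n$ is the transpose of $\nu$ followed by instances of (6). For $k<n$, the map $\theta_k$ corresponds to $(\mu_k,\theta_{k+1})$ under the bijection of Lemma IV.3. Then $\theta_0$ is the required map. ∎

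For a variable $z$, put $Y_z=\widehat{V_{\{z\}}}$. For a term $M$ with free variables among $x_1,\dots,x_m$, put $M^\ast=\llbracket M\rrbracket(Y_{x_1},\dots,Y_{x_m})$.

**Corollary IV.5.** $M\in\mathrm{obs}(M^\ast)$.

*Proof.* Every term is β-convertible to an applicative combination of $\mathsf K$, $\mathsf S$ and its free variables [7, §7.3]. Argue by induction on that combination. Lemma IV.4 handles the combinators, and $\mathrm{obs}(Y_z)=\{z\}$ handles the variables. Lemma IV.2 and (6) handle applications. ∎

### E. Reducibility

It remains to show that nothing else is observed. Let $\mathcal C_n\subseteq\mathcal C$ consist of the left Kan extensions from $\mathbb D_n$. This subcategory is closed under colimits. Let $\pi_nY\to Y$ be the coreflection onto it, so that $Y\cong\operatorname{colim}_n\pi_nY$. For $X\in\mathcal C_{n+1}$ and any $Y$, we have
$$X\cdot Y\in\mathcal C_n\qquad\text{and}\qquad X\cdot\pi_nY\cong X\cdot Y.\tag{8}$$
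For representable $X$ this is read off from (4). The general case follows by cocontinuity.

Define relations between objects of $\mathcal C$ and β-classes:

- $X\Vdash_0M$ if $\mathrm{obs}(X)\subseteq\{M\}$.
- $X\Vdash_{n+1}M$ if $X\Vdash_0M$, and $X\cdot Y\Vdash_nMN$ whenever $Y\in\mathcal C_n$ and $Y\Vdash_nN$.
- $X\Vdash M$ if $X\Vdash_nM$ for all $n$.

Induction on $n$ gives two closure properties. If there is a map $X'\to X$ and $X\Vdash_nM$, then $X'\Vdash_nM$. Also, the class of all $X$ with $X\Vdash_nM$ is closed under filtered colimits.

**Lemma IV.6.**
1. If $X\in\mathcal C_n$ and $X\Vdash_nM$, then $X\Vdash_{n+1}M$.
2. If $X\Vdash_{n+1}M$, then $X\Vdash_nM$.
3. If $X\Vdash M$ and $Y\Vdash N$, then $X\cdot Y\Vdash MN$.

*Proof.* We prove items 1 and 2 together by induction on $n$. For $n=0$, item 1 follows from (5) and Lemma IV.2, and item 2 holds by definition. Assume both for $n$.

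For item 1, let $X,Y\in\mathcal C_{n+1}$ with $X\Vdash_{n+1}M$ and $Y\Vdash_{n+1}N$. Then $Y\Vdash_nN$, so $\pi_nY\Vdash_nN$, and therefore $X\cdot\pi_nY\Vdash_nMN$. By (8) and the induction hypothesis, $X\cdot Y\Vdash_{n+1}MN$.

For item 2, let $X\Vdash_{n+2}M$, and let $Y\in\mathcal C_n$ with $Y\Vdash_nN$. Then $Y\Vdash_{n+1}N$, so $X\cdot Y\Vdash_{n+1}MN$. Hence $X\cdot Y\Vdash_nMN$.

For item 3, fix $n$. For every $m\ge n$ we have $\pi_mY\Vdash_mN$, so $X\cdot\pi_mY\Vdash_mMN$. Item 2 lowers the level to $n$. Now take the filtered colimit over $m$. ∎

By items 1 and 2, if $Y\in\mathcal C_n$ and $Y\Vdash_nN$, then $Y\Vdash N$. In particular, $Y_z\Vdash z$.

**Lemma IV.7.** If $Y_i\Vdash N_i$ for all $i$, then $\llbracket M\rrbracket(\vec Y)\Vdash M[\vec N/\vec x]$.

*Proof.* We argue by induction on $M$. Variables are immediate, and applications follow from Lemma IV.6(3).

Let $M=\lambda x.P$, and put $X=\llbracket M\rrbracket(\vec Y)$ and $M'=M[\vec N/\vec x]$. Whenever $Y\Vdash N$, the induction hypothesis gives
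$$X\cdot Y\cong\llbracket P\rrbracket(\vec Y,Y)\Vdash M'N.$$
By the remark preceding the lemma, this establishes the application clause at every level.

It remains to prove $X\Vdash_0M'$. Let $Q\in\mathrm{obs}(X)$. The projection $X\to W$ shows that $Q\in\mathrm{Abs}$, so we may represent $Q$ by an abstraction. Choose a variable $z$ that is not free in $Q$ or $M'$. By Lemma IV.2 and (6),
$$Qz\in\mathrm{obs}(X\cdot Y_z)\subseteq\{M'z\}.$$
Since $Q$ and $M'$ are both abstractions, $Q=_\beta\lambda z.Qz=_\beta\lambda z.M'z=_\beta M'$. ∎

**Theorem IV.8.** Let $M$ and $N$ be λ-terms, interpreted in $\mathbb D$ in a common context. The following are equivalent.
1. $M=_\beta N$.
2. $\llbracket M\rrbracket\cong\llbracket N\rrbracket$.
3. There is a natural transformation $\llbracket M\rrbracket\Rightarrow\llbracket N\rrbracket$.

*Proof.* (1)⇒(2) is soundness, and (2)⇒(3) is immediate. A natural transformation as in (3) gives a map $M^\ast\to N^\ast$. By Corollary IV.5 and Lemma IV.7,
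$$M\in\mathrm{obs}(M^\ast)\subseteq\mathrm{obs}(N^\ast)\subseteq\{N\}.$$
Hence $M=_\beta N$. ∎

## V. Worked Out Examples

### A. Example 1: Beyond Böhm Trees

Let $\Omega=(\lambda x.xx)(\lambda x.xx)$. The terms $\Omega$ and $\Omega\mathsf K$ have the same Böhm tree and are not convertible. The same is true of the fixed-point combinators of Curry and Turing. Each pair is identified by all the models of [2], and in $\mathbb D$ there is no 2-cell between its members in either direction.

The factor $W$ is what separates $x$ from $\lambda y.xy$ in this strong sense. With $\mathrm{lam}=R$, the unit of the adjunction would be a 2-cell from the first to the second.

### B. Example 2: A Theory Without a Model

Carraro and Salibra [15] found closed terms $P$ and $O$ for which the *subtractive equations*
$$Pxx=O,\qquad PxO=x$$
are jointly consistent with β-conversion. They showed that no partially ordered model with a least element satisfies both. A size argument gives the analogous obstruction here.

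**Proposition V.1.** Let $C\ne\emptyset$ be a reflexive object, either in $\mathbf{FinDist}$ or in one of the four cartesian closed bicategories of [2]. Then $C$ does not satisfy both equations up to isomorphism.

*Proof.* In each of these bicategories, the points of $C$ form the category $[C,\mathrm{Set}]$. The term $Pxy$ induces a bifunctor $s$ on this category, and $O$ gives an object $Z$. The equations would give $s(X,X)\cong Z$ and $s(X,Z)\cong X$ for every $X$.

If $Z=\emptyset$, there is a map $X\cong s(X,\emptyset)\to s(X,X)\cong\emptyset$ for every $X$. This fails when $X$ is representable.

Otherwise, let $X$ be the coproduct of $\kappa$ copies of $Z$, where $\kappa$ exceeds the cardinality of every $Z(c)$. Then $Z$ is a retract of $X$. Hence $X\cong s(X,Z)$ is a retract of $s(X,X)\cong Z$, contradicting the choice of $\kappa$. ∎

## VI. Conclusions

*1) Results:* The models of [2] determine a term exactly up to Böhm tree equality, whichever of the four resource monads is used. Once intersections may carry equations, a single reflexive object determines every term up to β-conversion. No sound semantics can separate more terms. The stronger statement that every λ-theory arises in this way is false.

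*2) Perspectives:* Finite limits are essential to our proof, through the end in (7). We do not know whether some other reflexive object for the cartesian resource monad has theory λβ. Our model is not extensional, and we leave the corresponding question for λβη open. Finally, $\mathrm{obs}$ depends on equalities between elements, which are lost on passing to sets of typings. Theorem IV.8 therefore does not settle Honsell's problem for cpos.
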